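\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GA}{\mathrm{GA}}
\newcommand{\wM}{\widehat{M}}

\begin{document}
\title[Periods of nontaut foliations]{Periods of the mean curvature of nontaut Riemannian foliations of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All nontaut Riemannian foliations of codimension two have the same basic and twisted basic Betti numbers. They differ in the periods of the \'Alvarez class. We determine which groups of rank at most two occur as groups of periods: they are those whose exponential contains algebraic integers on both sides of $1$. We then show that this criterion is false in higher rank. The logarithms of any six primes generate a group of periods, although the logarithms of two primes never do.
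\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Tautness and the \'Alvarez class}

Let $\F$ be a Riemannian foliation of a closed, connected manifold $M$. It is \emph{taut} if its leaves are minimal for some metric. Given a bundle-like metric, the basic component $\kappa_b$ of the mean curvature form is closed. Its class $[\kappa_b]\in H^1(M;\R)$, the \emph{\'Alvarez class}, does not depend on the metric and vanishes exactly when $\F$ is taut \cite{Al1}. We record its periods in the finitely generated group
\[
A(\F)=\Big\{\exp\int_c\kappa_b \ :\ c\in\pi_1(M)\Big\}\subset\R_{>0},
\]
which we call the \emph{multiplier group} of $\F$.

Habib and Richardson \cite{HR} restored Poincar\'e duality to basic cohomology by using the differential $d-\frac12\kappa_b\wedge$. For a nontaut foliation of codimension two, they showed that the twisted cohomology vanishes and that the ordinary basic Betti numbers are $1,1,0$. These numbers therefore cannot distinguish between such foliations, and one is led to ask which multiplier groups occur.

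\subsection{The realization problem}

Let $\GA$ be the group of maps $x\mapsto ax+b$ of the line with $a>0$. A transversally oriented nontaut Riemannian foliation of codimension two is a Lie foliation modeled on $\GA$, and $A(\F)$ is the group of linear parts of its holonomy (Proposition \ref{P:GA}). Our question is thus part of Haefliger's realization problem \cite{Ha}, which asks for the subgroups of a Lie group that are holonomy groups of Lie foliations on closed manifolds. The affine group is the first nonabelian case.

\subsection{Known results on the periods}

In the example of Carri\`ere \cite{Ca}, $A(\F)$ is generated by an algebraic unit. Nozawa \cite{No1} proved, in any codimension, that $A(\F)$ consists of algebraic integers, and hence of units, if $\pi_1(M)$ is polycyclic or the leaves have polynomial growth. This is the source of the stability results in \cite{No2} and \cite{HR}. Matsumoto and Tsuchiya \cite{MT} classified the $\GA$-foliations of closed $4$-manifolds.

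The main existence result is due to Meigniez \cite{Me1}: \emph{a finitely generated subgroup of a simply connected solvable Lie group is the holonomy group of a Lie foliation on a closed manifold, provided that it contains a polycyclic subgroup with cocompact closure.} In particular, every finitely generated $A\subset\R_{>0}$ containing an algebraic unit other than $1$ is a multiplier group. See also \cite{Me2}, and \cite{Nd} for recent work in dimension five.

The classical necessary condition is Haefliger's compact generation, which is studied for solvable groups in \cite{Me2}. It rules out the group $\langle2\rangle$ generated by $2$, but not $\langle 2,3\rangle$.

\subsection{Main results and outline}

Say that a subgroup $A\subset\R_{>0}$ is \emph{realizable} if $A=A(\F)$ for a transversally oriented, nontaut Riemannian foliation $\F$ of codimension two on a closed, connected manifold. In low rank we give a complete answer.

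\begin{theorem}\label{T:rank2}
A finitely generated subgroup $A\subset\R_{>0}$ of rank at most two is realizable if and only if it contains an algebraic integer greater than $1$ and an algebraic integer less than $1$.
\end{theorem}

One would expect the same statement in every rank. Our principal result is that it is false.

\begin{theorem}\label{T:six}
Let $S$ be a finite set of at least six primes, and let $\langle S\rangle\subset\Q_{>0}$ be the group they generate. Then
\[
\Gamma_S=\{x\mapsto ax+b\ :\ a\in\langle S\rangle,\ b\in\Z[1/S]\}
\]
is the holonomy group of a $\GA$-foliation with dense leaves on a closed manifold. In particular, $\langle S\rangle$ is realizable.
\end{theorem}

The group $\langle S\rangle$ contains no algebraic integer less than $1$. So there are nontaut foliations whose transverse structure is defined over $\Q$, and none of whose nonzero periods is the logarithm of a unit. By Theorem \ref{T:rank2}, the conclusion of Theorem \ref{T:six} fails when $S$ has one or two elements.

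The necessity in Theorem \ref{T:rank2} comes from an obstruction that is valid in every rank. By a \emph{valuation} we mean a map $v:\R\to\R\cup\{\infty\}$ with $v^{-1}(\infty)=\{0\}$, $v(xy)=v(x)+v(y)$ and $v(x+y)\geq\min(v(x),v(y))$. The trivial valuation is allowed. Every real-valued valuation of a subfield of $\R$ extends to $\R$.

\begin{theorem}\label{T:two}
If $A$ is realizable, then there are no valuations $v_1,v_2$ such that $v_1+v_2=\log$ on $A$, or such that $v_1+v_2=-\log$ on $A$.
\end{theorem}

The case of a single valuation is the classical connectivity condition, in the form introduced by Bieri and Strebel \cite{BS}. The second valuation requires a different argument. On $\langle S\rangle$ the logarithm is a sum of $|S|$ valuations, so Theorem \ref{T:six} shows that ``two'' cannot be replaced by ``six''.

We do not obtain a classification in all ranks. In particular, we do not decide whether $\langle S\rangle$ is realizable for $3\leq|S|\leq5$.

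Section \ref{S:GA} contains the reduction to $\GA$-foliations. In Section \ref{S:torsion} we show that the homology of the holonomy cover is a torsion module over the translations, and in Section \ref{S:two} we deduce Theorem \ref{T:two}. Section \ref{S:closing} describes a way to close up a foliation. We apply it in Section \ref{S:rank2} to prove Theorem \ref{T:rank2}, and in Section \ref{S:six} to prove Theorem \ref{T:six}. The latter proof builds a chain map separately at each prime and combines these maps by B\'ezout's identity. The idea of playing coprime integers against each other comes from the fixed point free actions of Conner and Floyd \cite{CF} and Oliver \cite{Ol}. Examples are given in Section \ref{S:examples}.

\section{Nontaut foliations and the affine group}\label{S:GA}

We write $(b,a)$ for the map $x\mapsto ax+b$, and we give $\GA$ the left-invariant metric $(db^2+da^2)/a^2$. A \emph{$\GA$-foliation} on $M$ is defined by one-forms $\theta,\eta$ such that
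\begin{equation}\label{E:MC}
d\theta=0,\qquad d\eta=-\theta\wedge\eta,\qquad \theta\wedge\eta\neq0\ \text{ everywhere}.
\end{equation}
It has a holonomy group $\Gamma\subset\GA$, a connected regular cover $\wM\to M$ with group $\Gamma$, and an equivariant submersion $D=(b,a):\wM\to\GA$ with $\theta=da/a$ and $\eta=db/a$; see \cite{Mo}. Put $t=\log a$. Let $N\subset\R$ be the group of translations in $\Gamma$, and let $A=\Gamma/N\subset\R_{>0}$ be the group of linear parts. Note that $N$ is stable under multiplication by $A$.

Choose vector fields on $M$ dual to $\theta$ and $\eta$. Their flows $\varphi_s$ and $\psi_s$, lifted to $\wM$, satisfy
\begin{equation}\label{E:flows}
D\varphi_s=(b,\,e^sa),\qquad D\psi_s=(b+sa,\,a).
\end{equation}

\begin{lemma}\label{L:basic}
Let $M$ be closed. Then $N\neq0$ and $A\neq1$. For every $\tau$, the sets $\{t\geq\tau\}$ and $\{t\leq\tau\}$ are deformation retracts of $\wM$.
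\end{lemma}

\begin{proof}
By \eqref{E:flows}, $D$ is onto, so $\Gamma$ has cocompact closure. An abelian subgroup of $\GA$ consists of translations or fixes a point of $\R$, and in neither case is its closure cocompact. This gives the first assertion. The flow $\varphi_s$ provides the retractions.
\end{proof}

\begin{proposition}\label{P:GA}
A subgroup of $\R_{>0}$ is realizable if and only if it is the group of linear parts of the holonomy of a $\GA$-foliation on a closed, connected manifold.
\end{proposition}

\begin{proof}
By \cite{Al2}, $A(\F)$ is the group of absolute values of the determinants of the monodromy of the Molino sheaf. For a $\GA$-foliation, this monodromy is the adjoint action of $\Gamma$ on the Lie algebra of $\overline\Gamma$. That algebra contains the translations, because $N$ is dense in $\R$ by Lemma \ref{L:basic}. The determinant of $(b,a)$ is therefore $a$. Hence $A(\F)=A\neq1$, and $\F$ is nontaut.

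Conversely, let $\F$ be nontaut, transversally oriented and of codimension two. By \cite{Do,MMR,Ma}, we may assume that the mean curvature form $\kappa$ is basic-harmonic. If $\overline\ast$ is the transversal star operator, this means that $d\kappa=0$ and $d\,\overline\ast\kappa=\kappa\wedge\overline\ast\kappa$; see \cite{HR}. So $\theta=-\kappa$ and $\eta=\overline\ast\kappa$ satisfy \eqref{E:MC}, once we know that $\kappa$ has no zeros.

This last fact is shown in \cite[Section 6]{HR}, and we include a short argument. On a local transversal, $\kappa=-du/u$ with $u$ positive and harmonic. Since $\kappa\not\equiv0$, its zeros there are isolated and of finite order. A zero thus lies on a compact leaf. The holonomy of this leaf consists of rotations preserving the leading term of $\kappa$, so it is finite. By Reeb stability an open set of leaves is compact. The Molino sheaf then vanishes and $\F$ is taut, which is a contradiction.
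\end{proof}

\section{The torsion theorem}\label{S:torsion}

In this section and the next, $M$ is closed and carries a $\GA$-foliation. We fix a metric and a smooth triangulation of $M$ and lift them to $\wM$. For a field $k$, the group ring $k[N]$ is a domain.

\begin{theorem}\label{T:torsion}
Every class in $H_\ast(\wM;k)$ is annihilated by a nonzero element of $k[N]$.
\end{theorem}

\begin{proof}
Let $z$ be a simplicial cycle with support $|z|$, and let $n\geq1$. The letter $C$ denotes positive constants independent of $n$. Put
\[
\Psi_u=\varphi_{-n}\circ\psi_u\circ\varphi_n,\qquad 0\leq u\leq1 .
\]
Then $\Psi_0$ is the identity, and $\Psi_u$ moves points by at most $Cn$. By \eqref{E:flows}, it preserves $a$ and adds $ue^na$ to $b$.

Let $K$ be the union of the closed simplices that meet $\bigcup_u\Psi_u(|z|)$, and let $K'$ be the union of those that meet $\Psi_1(|z|)$. Then $z$ is homologous in $K$ to a simplicial cycle $z'$ of $K'$. We have $|t|\leq C$ on $K$. Since $|db|\leq Ca$, the function $b$ varies by at most $C$ on each simplex of $K$. On $K'$ we have $b\geq e^n/C-C$.

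The image of $K$ in $\wM/N$ lies in a ball of radius $Cn$. Now $\wM/N$ is a cover of $M$ with abelian group $A$, of rank $r$, say. Hence the chain groups of the subcomplex $N\cdot K$ are free $k[N]$-modules of rank at most $Cn^r$. Because $N\neq0$, we may choose bases of simplices on which $|b|\leq C$.

Regard the elements of $k[N]$ as finitely supported functions on $\R$. The entries of the boundary matrix $B$ and the coordinates of $z$ are supported in $[-C,C]$. The coordinates of $z'$ are supported in $[e^n/C-C,\infty)$.

Suppose that the class of $z$ is not torsion. Then $z$ is not in the column space of $B$ over the fraction field of $k[N]$. Let $\rho\leq Cn^r$ be the rank of $B$. Choose $\rho$ independent columns of $B$, and then $\rho+1$ rows, so that the minor formed by these columns together with $z$ is nonzero. Replacing $z$ in this minor by a variable chain defines a linear form $\ell$ that vanishes on boundaries. Thus $\ell(z)=\ell(z')\neq0$. However, $\ell(z)$ is supported in $[-Cn^r,Cn^r]$, while $\ell(z')$ is supported in $[e^n/C-Cn^r,\infty)$. These sets are disjoint for large $n$.
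\end{proof}

\section{The obstruction from two valuations}\label{S:two}

For valuations $v_1,v_2$ and $r\geq0$, define the additive subgroup
\[
I_r=\{y\in\R\ :\ v_1(y)\geq r,\ v_2(y)\geq r\}.
\]

\begin{lemma}\label{L:measure}
There is a field $k$ with the following property. Suppose that $\mu_r\in k[\R/I_r]$, $r\geq 0$, are compatible under the projections. If a nonzero $P\in k[\R]$ satisfies $P\mu_r=0$ for all $r$, then $\mu_0=0$.
\end{lemma}

\begin{proof}
Let $H\subset\R$ be the subgroup generated by the support of $P$, and put $H_r=H/(H\cap I_r)$. Let $J_r$ be the annihilator of $P$ in $k[H_r]$. Since $k[\R/I_r]$ is free over $k[H_r]$, we have $\mu_r\in J_r\,k[\R/I_r]$. It suffices to show that $J_r$ maps to zero in $k[H_0]$ for large $r$.

Suppose that some $v_i$ is trivial on $\Q$. Elements with distinct values of $v_i$ are then linearly independent over $\Q$, so $v_i$ takes finitely many values on $H$. For large $r$ we get $H_r=H$ and $J_r=0$, whatever the field $k$.

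Otherwise, each $v_i$ restricts to a positive multiple of a $p_i$-adic valuation on $\Q$, and the groups $H_r$ are finite. Take $p=p_1$ and $k=\mathbb F_p$. The group $\overline H=\varprojlim H_r$ is the closure of $H$ in the product of the completions of $\R$ at $v_1$ and $v_2$, so it is torsion-free. Thus $\overline H=B\times B'$, where $B\cong\Z_p^j$ and $B'$ has order prime to $p$. The closure of $H$ in the first completion is a pro-$p$ group, so $H\to B$ is injective.

Over an algebraic closure $\bar k$, the completed group algebra of $\overline H$ is a product of copies of the domain $\bar k[[B]]\cong\bar k[[s_1,\dots,s_j]]$, indexed by the continuous characters $\chi$ of $B'$. If $P=\sum c_h[h]$, its $\chi$-component is $\sum c_h\chi(h)[h]$. This is nonzero, because distinct elements of $B$ are linearly independent in $\bar k[[B]]$. Hence $P$ is not a zero divisor, and $\varprojlim J_r=0$. The sets $J_r$ are finite, so their images in $k[H_0]$ are eventually zero.
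\end{proof}

\begin{proof}[Proof of Theorem \ref{T:two}]
Take a $\GA$-foliation whose group of linear parts is $A$, and suppose that $v_1+v_2=\pm\log$ on $A$. Choose an equivariant map $x\mapsto(b_x,a_x)$ from the vertices of $\wM$ to $\Gamma$. The values at adjacent vertices differ by right multiplication by an element of a finite set. So there is a constant $C$ such that, for adjacent $x,y$ and $i=1,2$,
\begin{equation}\label{E:adj}
|v_i(a_x)-v_i(a_y)|\leq C,\qquad v_i(b_x-b_y)\geq v_i(a_x)-C .
\end{equation}
Let $M_\tau$ be the full subcomplex on the vertices at which
\[
h(x)=v_1(a_x)+v_2(a_x)\geq\tau .
\]
The function $h$ differs from $\pm t$ by a bounded amount. After enlarging $C$, Lemma \ref{L:basic} gives:
\begin{enumerate}
\item[($\ast$)] every homology class of $\wM$ is represented in every $M_\tau$, and a cycle of $M_{\tau+C}$ that bounds in $\wM$ bounds in $M_\tau$.
\end{enumerate}

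Suppose first that $v_1$ and $v_2$ are linearly dependent on $A$. Then $h(x)=c\,v(a_x)$, where $c>0$ and $v$ is one of the two valuations. By \eqref{E:adj}, the class of $b_x$ modulo $\{v\geq-C\}$ is constant along edge paths in $M_0$. By ($\ast$), a vertex $x$ of $M_C$ is joined to $nx$ in $M_0$ for every $n\in N$. Hence $v\geq-C$ on $N$. This is impossible, since $N\neq0$ is stable under $A$ and $v$ is nontrivial on $A$.

From now on $v_1$ and $v_2$ are independent on $A$. The image of $A$ under $(v_1,v_2)$ then meets every nonempty open cone in $\R^2$. Let $k$ be the field of Lemma \ref{L:measure}.

\emph{Step 1: an invariant of one-cycles.} Let $U_i^r$ be the full subcomplex on the vertices with $v_i(a_x)\geq r+C$. By \eqref{E:adj}, the class $b_x+I_r$ is constant on each component of $U_1^r\cap U_2^r$. Moreover, $M_\tau\subset U_1^r\cup U_2^r$ as soon as $\tau\geq2r+4C$. Consider the Mayer--Vietoris boundary, followed by the map defined by $x\mapsto b_x+I_r$:
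\[
H_1(U_1^r\cup U_2^r;k)\longrightarrow H_0(U_1^r\cap U_2^r;k)\longrightarrow k[\R/I_r].
\]
Applying this to representatives in $M_\tau$ with $\tau\geq 2r+5C$, and using ($\ast$), we obtain $k[N]$-linear maps
\[
\mu_r:H_1(\wM;k)\to k[\R/I_r].
\]
They are compatible as $r$ varies, by naturality of the Mayer--Vietoris sequence. Theorem \ref{T:torsion} and Lemma \ref{L:measure} now imply that $\mu_0=0$.

\emph{Step 2: a cycle with nonzero invariant.} Choose $\gamma_1,\gamma_2\in\Gamma$ whose linear parts $\alpha_1,\alpha_2$ satisfy
\[
(v_1+v_2)(\alpha_i)>0,\qquad v_2(\alpha_1)<0,\qquad v_1(\alpha_2)<0 .
\]
In particular, $v_i(\alpha_i)>0$. Fix a vertex $o$, an element $n\neq0$ of $N$, and edge paths from $o$ to $\gamma_1o$, $\gamma_2o$ and $no$. For $j\geq1$, translates of these paths combine into a path $\pi_i$ through
\[
o,\ \gamma_io,\ \dots,\ \gamma_i^jo,\ \gamma_i^jno,\ \gamma_i^jn\gamma_i^{-1}o,\ \dots,\ \gamma_i^jn\gamma_i^{-j}o .
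\]
Along $\pi_i$, both $h(x)$ and $v_i(a_x)$ are bounded below independently of $j$. Choose $g\in\Gamma$ whose linear part $\alpha$ has $v_1(\alpha)$ and $v_2(\alpha)$ so large that $g\pi_i\subset M_{5C}\cap U_i^0$ for all $j$ and for $i=1,2$.

The path $g\pi_i$ joins $go$ to its translate by $n_i=\alpha\alpha_i^jn\in N$. For large $j$,
\[
v_1(n_1)\geq0>v_2(n_1),\qquad v_2(n_2)\geq0>v_1(n_2).
\]
The chain $z=(1-[n_2])\,g\pi_1-(1-[n_1])\,g\pi_2$ is a cycle in $M_{5C}$, and
\[
\mu_0(z)=\pm(1-[n_1])(1-[n_2])\,[b_{go}].
\]
The numbers $0$, $n_1$, $n_2$ and $n_1+n_2$ are distinct modulo $I_0$. Hence $\mu_0(z)\neq0$, which contradicts Step 1.
\end{proof}

\section{Closing up a foliation}\label{S:closing}

A contracting embedding of a compact manifold into its own interior produces a closed manifold, as in the construction of Hopf manifolds and of Hirsch's foliation \cite{Hi}. We need a version that starts from a continuous map, in the spirit of Mather's mapping torus trick \cite{Mat}. No originality is claimed for this device.

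\begin{proposition}\label{P:closing}
Let $\Gamma\subset\GA$ be the deck group of a connected regular cover $Z\to Z/\Gamma$, where $Z/\Gamma$ is a compact Euclidean neighborhood retract. Let $D:Z\to\GA$ be continuous and equivariant. Suppose that there is a continuous equivariant map
\[
F:\{(g,z)\in\GA\times Z\ :\ \operatorname{dist}(g,Dz)\leq1\}\longrightarrow Z
\qquad\text{with}\qquad D(F(g,z))=g .
\]
Then $\Gamma$ is the holonomy group of a $\GA$-foliation on a closed, connected manifold.
\end{proposition}

\begin{proof}
Embed $Z/\Gamma$ in a connected open set $U\subset\R^n$ that retracts onto it. Pull the cover back to $\widehat U\to U$, and let $\varrho:\widehat U\to Z$ be the lifted retraction. The manifold
\[
O=\{(g,u)\in\GA\times\widehat U\ :\ \operatorname{dist}(g,D\varrho u)<1\}\big/\Gamma
\]
has a $\GA$-foliation with developing map $(g,u)\mapsto g$. The tangent bundle of this foliation is trivial, being the pullback of $TU$. The graph of $D$ gives a compact, connected subset $Z_0\cong Z/\Gamma$ of $O$.

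The formula $(g,u)\mapsto(g,F(g,\varrho u))$ defines a continuous map $O\to Z_0$. Approximate its component in $U$ by a smooth map, and lift the straight-line homotopy. This gives a smooth map $\phi:O\to O$, with image in a small compact neighborhood of $Z_0$, whose equivariant lift preserves $g$. Choose a compact, connected, codimension zero submanifold $Q\subset O$ whose interior contains that neighborhood.

Let $m>\dim O$, and let $\iota$ be an embedding of $O$ into the open unit ball of $\R^m$. Foliate $O\times\R^m$ by the products of the leaves with $\R^m$. The embedding $e_0=(\phi,\iota):O\to O\times\R^m$ preserves $g$, so it is transverse to the leaves. Its normal bundle can therefore be realized inside the tangent bundle of the leaves. This normal bundle is stably trivial and has rank $m>\dim O$, so it is trivial.

The leaves are locally Euclidean. Moving from $e_0(x)$ along short straight normal segments inside the leaves, we obtain an embedding $e$ of a neighborhood of $Q\times D^m$ into the interior of $Q\times D^m$. Its equivariant lift preserves $g$.

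Let $Q'$ be $Q\times D^m$ with rounded corners, chosen so that $e(Q')\subset\operatorname{int}Q'$. Form
\[
M=\big(Q'\setminus e(\operatorname{int}Q')\big)\big/\big(x\sim e(x),\ x\in\partial Q'\big),
\]
using $e$ on a collar to define the smooth structure. This is a closed manifold. The $\Gamma$-cover and the submersion $g$ descend to it, so $M$ has a $\GA$-foliation.

It remains to see that the $\Gamma$-cover of $M$ is connected. The cover of $Q$ is connected, since $Q$ is connected and contains $Z_0$. As $m\geq2$, the covers of $Q'$ and of $\partial Q'$ are connected as well. By the Mayer--Vietoris sequence, so is the cover of $Q'\setminus e(\operatorname{int}Q')$. Thus the holonomy group is all of $\Gamma$.
\end{proof}

\section{Multiplier groups of rank at most two}\label{S:rank2}

\begin{proof}[Proof of Theorem \ref{T:rank2}]
Let $A$ be realizable, and let $\Sigma\subset\operatorname{Hom}(A,\R)$ be the set of restrictions of valuations. By the theorem of Bieri and Groves \cite{BG}, $\Sigma$ is a finite union of rational polyhedral cones. Its convex hull is therefore a rational polyhedral cone. Since $\operatorname{Hom}(A,\R)$ has dimension at most two, every point of the hull is a sum of two points of $\Sigma$. By Theorem \ref{T:two}, neither $\log$ nor $-\log$ lies in the hull.

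Separate each of these two points from the hull by a rational linear form. We obtain $\alpha,\beta\in A$ with $\alpha>1>\beta$, such that $v(\alpha)\geq0$ and $v(\beta)\geq0$ for every valuation $v$. Such numbers are algebraic integers.

Conversely, suppose that $A$ contains algebraic integers $\alpha>1>\beta$. Let $\Gamma=\Z[A]\rtimes A\subset\GA$, where $\Z[A]$ is the subring of $\R$ generated by $A$. If $A$ contains a unit $\varepsilon\neq1$, then $\Z[\varepsilon^{\pm1}]\rtimes\langle\varepsilon\rangle$ is polycyclic with cocompact closure, and Meigniez's theorem \cite{Me1} applies to $\Gamma$.

Otherwise $\alpha$ and $\beta$ are multiplicatively independent, and every element of $A$ in the cone they span is an algebraic integer. Subdivide this cone into cones spanned by bases of $A\cong\Z^2$. The logarithm changes sign on one of them, so we may assume that $\alpha,\beta$ is a basis.

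Put $R=\Z[\alpha,\beta]$ and $V=R\otimes\R$. Then $\Gamma$ acts affinely on $V$, and $R$ is a lattice in $V$. Write $V=\R\oplus V'$, where the first factor corresponds to the inclusion $R\subset\R$.

Regard $R$ as a group of translations and $\alpha,\beta$ as homotheties. Let $Y$ be the square complex with vertex set $\Gamma/R$ that has, for each vertex $\gamma R$, one square with corners
\[
\gamma R,\qquad\gamma\alpha^{-1}R,\qquad\gamma\alpha^{-1}\beta^{-1}R,\qquad\gamma\beta^{-1}R .
\]
This is well defined because $\alpha R\subset R$ and $\beta R\subset R$. The complex is connected, since $\Z[A]=\bigcup_j(\alpha\beta)^{-j}R$. Let $t(\gamma R)$ be the logarithm of the linear part of $\gamma$, and extend $t$ affinely over the squares.

Each vertex has exactly one outgoing edge of each of the two types. Following these directions defines two equivariant semiflows on $Y$. The first decreases $t$ at the rate $\log\alpha$, and the second increases it at the rate $-\log\beta$.

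The group $\Gamma$ acts freely, properly and cocompactly on $Z=Y\times\R\times V'$. The quotient is locally contractible and finite-dimensional, hence a Euclidean neighborhood retract. Put $D(y,w,w')=(w,e^{t(y)})$. For $g=(b,a)$, let $y'$ be the point with $t(y')=\log a$ that is reached from $y$ by the appropriate semiflow. Then $F(g,(y,w,w'))=(y',b,w')$ satisfies the hypothesis of Proposition \ref{P:closing}.
\end{proof}

\begin{corollary}
Let $\F$ be a nontaut Riemannian foliation of codimension two on a closed, connected manifold with $b_1(M)\leq2$. Then the \'Alvarez class has a positive period and a negative period that are logarithms of algebraic integers.
\end{corollary}

\begin{proof}
The rank of $A(\F)$ is at most $b_1(M)$. If $\F$ is not transversally orientable, passing to a double cover replaces $A(\F)$ by a subgroup of finite index. Now apply Theorem \ref{T:rank2}.
\end{proof}

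\section{Six primes}\label{S:six}

Let $|S|\geq6$ and $\Gamma=\Gamma_S$. In Section \ref{S:rank2} we had semiflows moving $t$ in both directions. Here only one direction is available, and we must construct a substitute for the other.

\subsection{The model space}

For a prime $p$, let $T_p$ be the tree whose vertices are the balls $b+p^j\Z_p\subset\Q_p$, each ball being joined to its $p$ maximal proper subballs. Put $t=j\log p$ at such a vertex, and extend $t$ affinely over the edges. On a product of trees, $t$ denotes the sum of these functions. We call an edge \emph{ascending} at a vertex if $t$ increases along it. Every point of $T_p$ is the origin of a unique ray on which $t$ decreases to $-\infty$.

Choose $q\in S$, with $q=2$ if $2\in S$. Then $S'=S\setminus\{q\}$ consists of at least five odd primes. Put
\[
P=\prod_{p\in S'}T_p,\qquad X=\text{the $3$-skeleton of }P,\qquad W=T_q\times\R,\qquad Z=X\times W .
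\]
The group $\Gamma$ acts on all these spaces, and the map $D(x,y,w)=(w,e^{t(x)+t(y)})$ is equivariant.

A vertex of $P\times T_q$ is a product of balls, and it meets $\Z[1/S]$ in a coset $b+a\Z$. This identifies the vertex set with $\Gamma/\Z$. For a cube $c$ of $X\times T_q$, let $\Lambda_c\subset\R$ be the coset of its highest vertex. The stabilizer of $c$ is the group of translations preserving $\Lambda_c$, and $\Lambda_c\subset\Lambda_{c'}$ when $c'$ is a face of $c$. Cutting $c\times\R$ at the points of $\Lambda_c$ makes $Z$ a connected $5$-dimensional CW complex. The group $\Gamma$ permutes its cells freely, with finitely many orbits. The projection $\mathrm{pr}:Z\to X$ is cellular and maps each cell $e$ onto a cube $\sigma(e)$.

The next lemma is a standard use of the Morse theory of Bestvina and Brady \cite{BB}; compare \cite{Bu}.

\begin{lemma}\label{L:conn}
Let $Y$ be a finite product of trees, each with a function that is affine on edges and changes by at least $\log2$ along every edge. Let $t$ be the sum of these functions. Suppose that every vertex of $Y$ has an ascending edge in at least $k$ of the factors. Then the full subcomplex $Y_\tau$ on the vertices with $t\geq\tau$ is $(k-2)$-connected.
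\end{lemma}

\begin{proof}
Lower $\tau$ in steps of size $\frac12$. At each step we add, for every new vertex, the cubes of which it is the lowest vertex. This cones off its ascending link. The link is a join of at least $k$ nonempty discrete sets, so it is $(k-2)$-connected. Hence the inclusion $Y_\tau\subset Y$ is $(k-1)$-connected, and $Y$ is contractible.
\end{proof}

For a cube $\sigma$ of $X$, put
\[
\tau(\sigma)=\min_\sigma t+1+\sum_{p\in S'}\log p ,
\]
and let $X_\sigma$ be the $3$-skeleton of $P_{\tau(\sigma)}$. We have $\gamma X_\sigma=X_{\gamma\sigma}$, and $X_{\sigma'}\subset X_\sigma$ when $\sigma'$ is a face of $\sigma$. On $X_\sigma$ we have $t\geq\max_\sigma t+1$.

By Lemma \ref{L:conn}, $X_\sigma$ is a $2$-connected $3$-complex, so it is homotopy equivalent to a wedge of $3$-spheres. Thus there are natural isomorphisms
\begin{equation}\label{E:pi}
\pi_3(X_\sigma)=H_3(X_\sigma),\qquad \pi_4(X_\sigma)=H_3(X_\sigma)\otimes\Z/2 .
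\end{equation}

\subsection{An ascending chain map}

There is no equivariant map $X\to X$ that increases $t$. Indeed, its iterates would raise $t$ without bound, whereas $t$ is bounded above on the fixed set of the stabilizer of a vertex. Nevertheless, such a map exists on integral chains.

\begin{proposition}\label{P:chain}
There is a $\Gamma$-equivariant, augmentation-preserving chain map $\Phi:C_\ast(X;\Z)\to C_\ast(X;\Z)$ such that $\Phi(\sigma)\in C_\ast(X_\sigma;\Z)$ for every cube $\sigma$.
\end{proposition}

\begin{proof}
Form a tree $\widetilde T_p$ by attaching to each vertex $u$ of $T_p$ a ray with vertices $u=u_0,u_1,u_2,\dots$, and put $t(u_l)=t(u)+l\log p$. The action of $\Gamma$ extends to $\widetilde T_p$. Define an equivariant chain map
\[
C_\ast(\widetilde T_p;\Z)\longrightarrow C_\ast(T_p;\Z[1/p])
\]
as follows. It is the identity on $T_p$. It sends $u_l$ to the average of the $p^l$ subballs of $u$ at distance $l$ from $u$, and it sends the edge $[u_{l-1},u_l]$ to the average of the $p^l$ edges that ascend to these subballs. This map preserves the augmentation and the values of $t$.

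Now fix $p\in S'$, and put
\[
P^p=T_p\times\prod_{p'\in S'\setminus\{p\}}\widetilde T_{p'} .
\]
For a cube $\sigma=\prod\sigma_{p'}$ of $X$, let $\sigma^p\subset P^p$ be obtained by adding to each factor $\sigma_{p'}$ with $p'\neq p$ the rays at its vertices. This is a product of trees, and the stabilizer of $\sigma$ fixes it pointwise. Each of its vertices has an ascending edge in at least four factors. By Lemma \ref{L:conn}, its subcomplex $(\sigma^p)_{\tau(\sigma)}$ is $2$-connected. These subcomplexes increase with $\sigma$.

By induction on the dimension, working with one cube from each orbit, we therefore obtain an equivariant, augmentation-preserving chain map $C_\ast(X;\Z)\to C_\ast(P^p;\Z)$ that carries $\sigma$ into $(\sigma^p)_{\tau(\sigma)}$. Composing with the tensor product of the averaging maps gives
\[
\Phi_p:C_\ast(X;\Z)\longrightarrow C_\ast(X;\Z[1/n_p]),\qquad n_p=\prod_{p'\in S'\setminus\{p\}}p' ,
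\]
which carries $\sigma$ into $X_\sigma$.

There are finitely many orbits of cubes, so for some $l$ all the maps $n_p^l\Phi_p$ are integral. The integers $n_p^l$, $p\in S'$, have no common factor. Choose integers $c_p$ with $\sum c_pn_p^l=1$, and take $\Phi=\sum c_pn_p^l\Phi_p$.
\end{proof}

\subsection{An ascending continuous map}

Let $\Gamma'=2\Z[1/S]\rtimes\langle S\rangle$. This group equals $\Gamma$ if $2\in S$ and has index two otherwise. It is conjugate to $\Gamma$ in $\GA$ by the map $x\mapsto2x$.

\begin{proposition}\label{P:map}
There is a continuous $\Gamma'$-equivariant map $f:Z\to X$ such that $f(\sigma\times W)\subset X_\sigma$ for every cube $\sigma$ of $X$.
\end{proposition}

\begin{proof}
We construct $f$ skeleton by skeleton, always mapping a cell $e$ into $X_{\sigma(e)}$. Since $\Gamma$ permutes the cells freely and each $X_\sigma$ is $2$-connected, there is a cellular $\Gamma$-equivariant map $f$ of this kind on the $3$-skeleton of $Z$.

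\emph{The $4$-cells.} Compare $f_\#$ with the chain map $G=\Phi\circ\mathrm{pr}_\#$, which is defined on all of $C_\ast(Z)$. Both preserve the augmentation and carry $e$ into $X_{\sigma(e)}$. As these carriers are $2$-connected, there are equivariant maps $s:C_j(Z)\to C_{j+1}(X)$ for $j\leq2$, with the same carriers, such that
\[
f_\#-G=\partial s+s\partial\qquad\text{in degrees at most }2 .
\]
For a $3$-cell $e$, the chain $u(e)=f_\#e-Ge-s\partial e$ is then a cycle of $X_{\sigma(e)}$. By \eqref{E:pi}, we may alter $f$ equivariantly on the interior of $e$ by the class $-u(e)\in\pi_3(X_{\sigma(e)})$.

After this change, $f_\#=G+s\partial$ on $3$-chains. For a $4$-cell $e$ we get $f_\#\partial e=\partial Ge=0$, because $X$ has no $4$-cells. By \eqref{E:pi}, the restriction of $f$ to $\partial e$ is null-homotopic in $X_{\sigma(e)}$. So $f$ extends $\Gamma$-equivariantly over the $4$-skeleton.

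\emph{The $5$-cells.} These lie in the sets $\sigma\times W$ with $\dim\sigma=3$, and $f$ is already defined on $\partial\sigma\times W$. After translating $\sigma$ by an element of $\Gamma$, its stabilizer is
\[
\Gamma_\sigma=\Z[1/q]\rtimes\langle q\rangle .
\]
This group acts freely on the contractible $2$-complex $W$. The obstruction to extending $f$ over $\sigma\times W$, after a change on the $4$-cells in the interior of that set, is therefore a class
\[
o_\sigma\in H^2(\Gamma_\sigma;\Pi),\qquad \Pi=\pi_4(X_\sigma).
\]
Such a change does not affect the other cubes. It suffices to show that $o_\sigma$ restricts to zero on $\Gamma'_\sigma=\Gamma'\cap\Gamma_\sigma$.

Let $\lambda$ be any translation in $\Gamma_\sigma$ other than the identity. Its orbits on the cubes of $X$ are finite and of odd order, since $S'$ consists of odd primes. By \eqref{E:pi}, $\Pi$ is an $\mathbb F_2$-vector space on which all orbits of $\lambda$ have odd order. On each orbit $\lambda$ acts as a power of $\lambda^2$, so $(1+\lambda)\Pi\subset(1-\lambda^2)\Pi$. Thus the restriction map
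\begin{equation}\label{E:res}
H^1(\langle\lambda\rangle;\Pi)=\Pi/(1-\lambda)\Pi\ \xrightarrow{\ 1+\lambda\ }\ \Pi/(1-\lambda^2)\Pi=H^1(\langle\lambda^2\rangle;\Pi)
\end{equation}
is zero.

The group $\Gamma_\sigma$ acts on $T_q$ with one orbit of vertices and one orbit of edges. The stabilizers $\Gamma_v$ and $\Gamma_e$ are infinite cyclic groups of translations. The Mayer--Vietoris sequence of this action ends with
\[
H^1(\Gamma_v;\Pi)\longrightarrow H^1(\Gamma_e;\Pi)\longrightarrow H^2(\Gamma_\sigma;\Pi)\longrightarrow0 .
\]
The first arrow is the difference of an isomorphism and the restriction to a subgroup of index $q$.

If $q=2$, this restriction vanishes by \eqref{E:res}, so $H^2(\Gamma_\sigma;\Pi)=0$. If $q$ is odd, then $\Gamma'_\sigma$ also has one orbit of vertices and one orbit of edges on $T_q$, and its edge stabilizer has index two in $\Gamma_e$. By \eqref{E:res} and the naturality of the sequence, the restriction $H^2(\Gamma_\sigma;\Pi)\to H^2(\Gamma'_\sigma;\Pi)$ is zero.

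In both cases $f$ extends $\Gamma'_\sigma$-equivariantly over $\sigma\times W$. We do this for one $3$-cube in each $\Gamma'$-orbit and translate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:six}]
Let $g=(b,a)$ and $z=(x,y,w)\in Z$ satisfy $\operatorname{dist}(g,Dz)\leq1$. By Proposition \ref{P:map},
\[
\log a\leq t(x)+t(y)+1\leq t(f(z))+t(y).
\]
So there is a unique point $y'$ on the descending ray from $y$ in $T_q$ such that $t(f(z))+t(y')=\log a$. The map
\[
F(g,z)=(f(z),\,y',\,b)
\]
is continuous and $\Gamma'$-equivariant, and $D(F(g,z))=g$. By Proposition \ref{P:closing}, $\Gamma'$ is the holonomy group of a $\GA$-foliation on a closed manifold. So is its conjugate $\Gamma$. The leaves are dense because $\Gamma$ is dense in $\GA$. Finally, $\langle S\rangle$ is realizable by Proposition \ref{P:GA}.
\end{proof}

\begin{remark}
The number six arises as follows. One prime is used to decrease $t$. The $3$-skeleton is needed so that the secondary obstruction is $2$-torsion. Four primes are needed to raise the $3$-skeleton on the level of chains, and one more allows us to avoid each prime in turn.
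\end{remark}

\section{Examples}\label{S:examples}

\subsection{Groups that do not occur}

By Theorem \ref{T:rank2}, no nontaut Riemannian foliation of codimension two has periods $\Z\log2+\Z\log3$. More generally, no nontrivial subgroup of $\Q_{>0}$ of rank at most two is realizable, because it contains no algebraic integer less than $1$. Nor is $\langle\lambda,1+\lambda\rangle$ realizable when $\lambda>0$ is transcendental, since its only algebraic element is $1$.

\subsection{A group of rank two without units}

The numbers $3$ and $2-\sqrt2$ are algebraic integers on opposite sides of $1$, so the group they generate is realizable. Their norms from $\Q(\sqrt2)$ are $9$ and $2$. Hence this group contains no unit other than $1$.

\subsection{Rational periods}

Take $S=\{2,3,5,7,11,13\}$. Theorem \ref{T:six} gives a nontaut Riemannian foliation of codimension two, with dense leaves, whose holonomy group is generated by
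\[
x\mapsto x+1\qquad\text{and}\qquad x\mapsto px,\quad p\in S .
\]
Its \'Alvarez class has periods $\sum_{p\in S}\Z\log p$. By \cite{HR}, its basic and twisted basic Betti numbers are those of Carri\`ere's flow. Yet every polycyclic subgroup of its holonomy group is abelian, since $1$ is the only positive rational unit.

Enlarging $S$ shows that every finitely generated subgroup of $\Q\rtimes\Q_{>0}$ lies in a holonomy group that is itself contained in $\Q\rtimes\Q_{>0}$.

\begin{thebibliography}{99}

\bibitem{Al1} J. A. \'Alvarez L\'opez, \emph{The basic component of the mean curvature of Riemannian foliations}, Ann. Global Anal. Geom. \textbf{10} (1992), 179--194.

\bibitem{Al2} J. A. \'Alvarez L\'opez, \emph{On the first secondary invariant of Molino's central sheaf}, Ann. Polon. Math. \textbf{64} (1996), 253--265.

\bibitem{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

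\bibitem{BG} R. Bieri and J. R. J. Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. \textbf{347} (1984), 168--195.

\bibitem{BS} R. Bieri and R. Strebel, \emph{Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. (3) \textbf{41} (1980), 439--464.

\bibitem{Bu} K.-U. Bux, \emph{Finiteness properties of soluble arithmetic groups over global function fields}, Geom. Topol. \textbf{8} (2004), 611--644.

\bibitem{Ca} Y. Carri\`ere, \emph{Flots riemanniens}, Ast\'erisque \textbf{116} (1984), 31--52.

\bibitem{CF} P. E. Conner and E. E. Floyd, \emph{On the construction of periodic maps without fixed points}, Proc. Amer. Math. Soc. \textbf{10} (1959), 354--360.

\bibitem{Do} D. Dom\'inguez, \emph{Finiteness and tenseness theorems for Riemannian foliations}, Amer. J. Math. \textbf{120} (1998), 1237--1276.

\bibitem{HR} G. Habib and K. Richardson, \emph{Modified differentials and basic cohomology for Riemannian foliations}, J. Geom. Anal. \textbf{23} (2013), 1314--1342.

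\bibitem{Ha} A. Haefliger, \emph{Groupo\"ides d'holonomie et classifiants}, Ast\'erisque \textbf{116} (1984), 70--97.

\bibitem{Hi} M. W. Hirsch, \emph{A stable analytic foliation with only exceptional minimal sets}, in Dynamical Systems (Warwick, 1974), Lecture Notes in Math. \textbf{468}, Springer, 1975, 9--10.

\bibitem{MMR} P. March, M. Min-Oo and E. A. Ruh, \emph{Mean curvature of Riemannian foliations}, Canad. Math. Bull. \textbf{39} (1996), 95--105.

\bibitem{Ma} A. Mason, \emph{An application of stochastic flows to Riemannian foliations}, Houston J. Math. \textbf{26} (2000), 481--515.

\bibitem{Mat} M. Mather, \emph{Counting homotopy types of manifolds}, Topology \textbf{4} (1965), 93--94.

\bibitem{MT} S. Matsumoto and N. Tsuchiya, \emph{The Lie affine foliations on $4$-manifolds}, Invent. Math. \textbf{109} (1992), 1--16.

\bibitem{Me1} G. Meigniez, \emph{Feuilletages de Lie r\'esolubles}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{4} (1995), 801--817.

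\bibitem{Me2} G. Meigniez, \emph{Holonomy groups of solvable Lie foliations}, in Integrable Systems and Foliations, Progr. Math. \textbf{145}, Birkh\"auser, 1997, 107--146.

\bibitem{Mo} P. Molino, \emph{Riemannian Foliations}, Progr. Math. \textbf{73}, Birkh\"auser, 1988.

\bibitem{Nd} A. Ndiaye, \emph{Solvable Lie foliations on compact five-manifolds: classification, cohomological obstruction, and non-homogeneous examples}, arXiv:2604.04965.

\bibitem{No1} H. Nozawa, \emph{Rigidity of the \'Alvarez class}, Manuscripta Math. \textbf{132} (2010), 257--272.

\bibitem{No2} H. Nozawa, \emph{Continuity of the \'Alvarez class under deformations}, J. Reine Angew. Math. \textbf{673} (2012), 125--159.

\bibitem{Ol} R. Oliver, \emph{Fixed-point sets of group actions on finite acyclic complexes}, Comment. Math. Helv. \textbf{50} (1975), 155--177.

\end{thebibliography}

\end{document}
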